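\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}

\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\pal}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Caustics and the $G$-function in arbitrary type]
{Caustics and the $G$-function for Extended Affine Weyl Frobenius Manifolds of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The caustics of the Frobenius manifold $\C^n/\widetilde W$ are determined for extended affine Weyl groups of every Dynkin type. They come from the edges of the extended Dynkin diagram, and the multiplication on each is dihedral. This settles a conjecture of Strachan, with a correction in types $C_l$ and $G_2$, and gives the $G$-function in every type explicitly in terms of the basic invariants. The $G$-function is also found for an arbitrary marked vertex in types $B$, $C$ and $D$, for Jacobi groups of type $B$, and for the fixed locus of a symmetry.
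\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the formula
\begin{equation}\label{main}
G=-\frac{(\al_k,\al_k)}{48}\,t^n-\sum_i\frac{(N_i-2)(N_i-3)}{24N_i}\log\kappa_i
\end{equation}
for the $G$-function of the Frobenius manifold $\C^n/\widetilde W$ which Dubrovin and Zhang \cite{DZ1} attach to a root system $R$ of rank $l=n-1$ with a marked simple root $\al_k$. The root system may be of any type. The sum runs over the components $\kappa_i=0$ of the caustic, and the integers $N_i\in\{3,4,6\}$ are read off from the extended Dynkin diagram (Theorem \ref{caustics}). Every polynomial $\kappa_i$ that contributes is written out in Theorem \ref{Gaffine}. For the classical root systems the result is then extended to an arbitrary marked vertex (Corollary \ref{vertex}).

The $G$-function is the genus one free energy of a Frobenius manifold on its small phase space, and it solves Getzler's equation \cite{Ge}. For extended affine Weyl groups it was computed for $n\leq 3$ in \cite{DZ2}. Strachan \cite{S1} proved that $G=-t^n/24$ in type $A$, and a second proof was given by Kokotov and Korotkin \cite{KK}. For the other types he obtained the shape of (\ref{main}) under the assumption that the multiplication on each caustic is dihedral. He conjectured that this assumption holds and that the caustic data are those of the finite Weyl group, and he checked some cases of low rank. In types $D$ and $E$ the value $G=-t^n/24$ also follows from Rossi's identification of these manifolds with the quantum cohomology of orbifold lines \cite{R} (see also \cite{DLZ}), so this value is not claimed as new. What appears to be new is the description of the caustics in all types, the formulae for $B_l$, $C_l$ and $F_4$, and the extension to other vertices. For the exceptional root systems only the vertex of \cite{DZ1} is treated, since neither \cite{DZ1} nor its sequel \cite{DSZZ} provides a Frobenius structure at the others.

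The notation is that of \cite{D}. Thus $\eta$ is the flat metric, $e$ the unity, $E$ the Euler field, $d$ the charge, $\U=E\circ$ and $\mu=\frac{2-d}{2}-\nabla E$. The canonical coordinates $u_i$ are the eigenvalues of $\U$, and $\pal_i=\pal/\pal u_i$, $\eta_i=\eta(\pal_i,\pal_i)$. A Frobenius manifold is massive if it is generically semisimple, and its caustic $\K$ is the set where it is not semisimple. Two known results will be needed. The first is due to Dubrovin and Zhang, and builds on conjectures of Givental \cite{Gi1}.

\begin{theorem}[\cite{DZ2,DZ3}]\label{DZ}
Away from the caustic, and up to an additive constant, $G=\log\tau_I-\frac1{24}\log J$, where
\begin{equation}\label{tau}
\pal_i\log\tau_I=\frac18\sum_{j\neq i}(u_i-u_j)\frac{(\pal_i\eta_j)^2}{\eta_i\eta_j}\,,\qquad J^2=\prod_i\eta_i\,.
\end{equation}
Moreover $\pal_eG=0$, $\pal_EG=\gamma:=\frac{nd}{48}-\frac14\tr\mu^2$, and for $m\geq2$
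\[
\pal_{E^m}G=-\frac14\sum_{a+b=m-1}\tr(\mu\,\U^a\mu\,\U^b)
-\frac1{24}\,\eta\Big(\sum_{a+b=m-2}\U^a\mu\,\U^bE-\frac d2\,\U^{m-2}E\,,\,H\Big),
\]
where $H=c_\nu^{\nu\al}\,\pal/\pal t^\al$.
\end{theorem}

\noindent The second is due to Hertling.

\begin{theorem}[{\cite[Theorems 5.3 and 6.3]{He}}]\label{He}
Suppose that the germ of the $F$-manifold underlying a massive Frobenius manifold is of type $I_2(N)A_1^{n-2}$ at a point, with $N\geq3$, and let $\kappa$ be a reduced local equation of the caustic. Then the form
\[
dG+\frac{(N-2)(N-3)}{24N}\,\frac{d\kappa}{\kappa}
\]
is holomorphic near that point.
\end{theorem}

The strategy of recovering $G$ from its singularities and its scaling is that of \cite{S1}. The extra observation is that the flow of $e$ carries any point of a caustic to a singular point of the discriminant, and there the geometry is that of a finite reflection group. No superpotential is needed for this, so the exceptional types are no harder than the classical ones.

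Section 2 relates caustics to the singularities of the discriminant, for a Frobenius manifold with arbitrary monodromy. Section 3 applies this to prove (\ref{main}). Section 4 treats an arbitrary marked vertex by an independent residue calculation. Section 5 describes how $G$ changes on passing to the fixed locus of a symmetry, and Jacobi groups are discussed in the appendix.

\section{Multiplication on caustics and the discriminant}

That the discriminant encodes the multiplication is an idea of Givental and Hertling \cite{Gi2,H2}. The following facts about a massive Frobenius manifold $\M$ are proved in \cite{H2} and summarized in \cite[Section 2]{He}:
\begin{itemize}
\item the caustic is empty or a hypersurface;
\item the germ at $p$ of the $F$-manifold, with its Euler field, is a product whose factors correspond to the local summands of the algebra $T_p\M$;
\item every two-dimensional massive germ is one of the $I_2(N)$, $N\geq2$, where $I_2(2)=A_1^2$. In suitable coordinates $s_1,s_2$ its unity is $\pal/\pal s_1$, its canonical coordinates are $s_1\pm\frac2Ns_2^{N/2}$ up to constants, and for $N\geq3$ its caustic is $s_2=0$.
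\end{itemize}
Collecting factors, one obtains one factor of the germ for each eigenvalue of $\U(p)$. Its dimension is the algebraic multiplicity of that eigenvalue.

Put $\Delta=\det\U$, and let $\D=\{\Delta=0\}$ be the discriminant. The flow $p\mapsto p+se$ preserves the multiplication, and $\U(p+se)=\U(p)+s$. A point of $\D$ will be said to have \emph{type} $N\geq1$ if, in suitable local coordinates centred there, $\Delta$ is a unit times $v^2-w^N$. The points of type $1$ are smooth points of $\D$.

\begin{lemma}\label{local}
Let $\M$ be massive and let $p\in\D$.

a) The algebraic multiplicity $m$ of the eigenvalue $0$ of $\U(p)$ equals the order of vanishing of $\Delta$ at $p$.

b) The factor belonging to the eigenvalue $0$ is $A_1$ if $p$ has type $1$, and is $I_2(N)$ if $p$ has type $N\geq2$.
\end{lemma}

\noindent{\bf Proof~} Since $\Delta(p+se)=\det(\U(p)+s)$, the order of $\Delta$ is at most $m$. Now take a generic line $p+sX$ in flat coordinates. For small $s\neq0$ it avoids the caustic. The derivative $du_i(X)$ is an eigenvalue of $X\circ$, and so stays bounded as $s\to0$. Hence the $m$ eigenvalues $u_i$ which tend to zero are $O(|s|)$, and $\Delta=O(|s|^m)$. This proves a), and also b) for type $1$.

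If $N\geq2$ then $m=2$, so the factor is $I_2(N')$ for some $N'\geq2$. The other eigenvalues do not vanish at $p$. Thus $\Delta$ is a unit times $s_1^2-4s_2^{N'}/N'^2$. A generic plane section of $\D$ through $p$ therefore has Milnor number $N'-1$. It also has Milnor number $N-1$, so $N'=N$.\qed

\begin{prop}\label{sweep}
Let $\M=\C\times B$ be a massive Frobenius manifold, with $e$ the constant vector field along the first factor. Suppose that, outside a closed analytic set $Z\subset\D$ of codimension at least three in $\M$, each point of $\D$ has some type $N\geq1$. Call a connected component of the set of points of type $N\geq3$ in $\D-Z$ a stratum.

Then the closure $\K_S$ of the union of the $e$-orbits through a stratum $S$ is a component of the caustic, and $S\mapsto\K_S$ is a bijection from strata to components. If $S$ has type $N$, then the $F$-manifold is of type $I_2(N)A_1^{n-2}$ at generic points of $\K_S$.
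\end{prop}

\noindent{\bf Proof~} The function $\Delta$ is a monic polynomial in the first coordinate, so the projection $\D\to B$ is finite. Hence the $e$-orbits through $Z$ form an analytic set of codimension at least two, and each $\K_S$ is an irreducible hypersurface.

Let $p$ be a point whose orbit misses $Z$. For each eigenvalue $u$ of $\U(p)$, the point $p-ue$ lies in $\D-Z$. By Lemma \ref{local} the factor belonging to $u$ is $A_1$ or $I_2(N)$, according to the type of $p-ue$. So near $p$ the caustic is a union of transversal hyperplanes $s_2=0$, one for each factor with $N\geq3$. Each such hyperplane is swept out by the $e$-orbits through the germ $s_1=s_2=0$ of the stratum at $p-ue$. At a smooth point of the caustic there is exactly one such factor. All the assertions follow.\qed

\section{The $G$-function for extended affine Weyl groups}

Let $R\subset V$ be an irreducible reduced root system of rank $l=n-1$, normalized and numbered as in \cite{Bo}. Let $W$ be its Weyl group, $W_a$ its affine Weyl group and $\omega_j$ its fundamental weights. The marked vertex $k$ is arbitrary for $A_l$, and equals $l-1,\,l,\,l-2,\,4,\,2,\,2$ for $B_l,C_l,D_l,E_l,F_4,G_2$ respectively. Here $l\geq2$ for $B_l$ and $C_l$. For $x\in V_\C$ put
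\[
d_j=(\omega_j,\omega_k)>0\,,\qquad Y_j=\sum_{\nu\in W\omega_j}e^{2\pi i(\nu,x)}\,,\qquad y_j=e^{d_jt^n}Y_j\,,\qquad q=e^{t^n}.
\]
The group $\widetilde W$ is generated by $W_a$ and $(x,t^n)\mapsto(x+\omega_k,\,t^n-2\pi i)$. Its orbit space is $\M=\C^l\times\C^*$, with coordinates $(y_1,\dots,y_l,q)$. The properties of the Frobenius structure of \cite{DZ1} that are used below are these:
\begin{itemize}
\item the intersection form $g=\U\eta^{-1}$ is the contravariant form induced by the constant metric $4\pi^2(dx,dx)+d_k(dt^n)^2$;
\item the charge is $d=1$, and
\[
e=\frac{\pal}{\pal y_k}\,,\qquad E=\frac1{d_k}\Big(\sum_{j=1}^ld_jy_j\frac{\pal}{\pal y_j}+\frac{\pal}{\pal t^n}\Big);
\]
\item in the frame $\pal/\pal y_j,\,\pal/\pal t^n$ the components of $\eta$, $\mu$ and the multiplication are polynomials in $y_1,\dots,y_l,q$, and $\det\eta$ is a non-zero constant.
\end{itemize}
Polynomials are graded by $\deg y_j=d_j$ and $\deg q=1$. With $\rho=\sum\omega_j$ one has the classical formula (see \cite[(2.2)]{DZ1})
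\begin{equation}\label{jac}
\det\Big(\frac{\pal Y_j}{\pal x}\Big)={\rm const}\cdot e^{2\pi i(\rho,x)}\prod_{\al>0}\big(1-e^{-2\pi i(\al,x)}\big).
\end{equation}
Up to a unit, $\Delta$ is the square of this Jacobian. It is therefore a reduced equation for the image of the mirrors of $W_a$. In particular $\U$ has simple eigenvalues at a generic point, and $\M$ is massive.

\begin{theorem}\label{caustics}
At a generic point of each component of the caustic of $\M$, the $F$-manifold is of type $I_2(N_i)A_1^{n-2}$. Each component arises from an edge of the extended Dynkin diagram, with $N_i=3,4,6$ for a simple, double or triple edge. The components are listed in Table 1.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c}
$R$ & Number of components & Values of $N_i$\\ \hline
$A_1$ & $0$ & \\
$A_l\ (l\geq2),\ D_l,\ E_{6,7,8}$ & $1$ & $3$\\
$B_2$ & $1$ & $4$\\
$B_l\ (l\geq3)$ & $2$ & $4,\,3$\\
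$C_2$ & $2$ & $4,\,4$\\
$C_l\ (l\geq3)$ & $3$ & $4,\,4,\,3$\\
$F_4$ & $3$ & $4,\,3,\,3$\\
$G_2$ & $2$ & $6,\,3$
\end{tabular}
\end{center}
\vskip 3mm
\caption{The caustics of $\C^n/\widetilde W$}
\end{table}

\noindent{\bf Proof~} The stabilizer $\Gamma$ of $x$ in $W_a$ is the finite group generated by the reflections in the mirrors through $x$. Let $s$ be its rank. Near the image of $(x,t^n)$ the manifold $\M$ is $\C^{n-s}\times\C^s/\Gamma$, and $\Delta$ is a unit times the discriminant of $\Gamma$. The points with $s\geq3$ form a set $Z$ of codimension three, or an empty set. The points with $s=1$ have type $1$. If $s=2$ then $\Gamma$ is dihedral of order $2N$, with discriminant $v^2-w^N$. So Proposition \ref{sweep} applies, and it remains to list the strata.

An intersection of mirrors of codimension two is $W_a$-conjugate to the span of a face of the fundamental alcove. It thus corresponds to a pair of vertices of the extended diagram, and $N\geq3$ exactly when the vertices are joined by a simple, double or triple edge. The image of the intersection is irreducible, so each such edge gives one stratum.

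Two edges forming a subdiagram $A_3$ give the same stratum, because the longest element of $W(A_3)$ interchanges the two intersections. For $A_2$ the translation by $\omega_k$ permutes the three vertices of the alcove cyclically modulo $W_a$. For $B_2$ it interchanges the two vertices with $N=4$. After these identifications the classes of edges are as in Table 1.

No further identifications occur. Different values of $N$ give different strata. The two classes of simple edges for $F_4$ involve roots of different lengths. The two double edges for $C_l$ correspond to the points $x_1=x_2=0$ and $x_1=x_2=\frac12$ in orthonormal coordinates. These are not conjugate, since here $\widetilde W$ acts on $x$ by signed permutations and integer translations.\qed

\medskip

\noindent This proves the assumption made in \cite[Proposition 7]{S1}. The conjecture that the data agree with those of the finite group holds except in two cases. For $G_2$ there is a second component, with $N=3$. For $C_l$ there are two components with $N=4$, interchanged by the symmetry $q\mapsto-q$.

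The next lemma controls $dG$ on the boundary $q=0$.

\begin{lemma}\label{boundary}
The polynomial $\det(e,E,E^2,\dots,E^{n-1})$ is not divisible by $q$.
\end{lemma}

\noindent{\bf Proof~} It will be shown first that, within $\{q=0\}=\C^l$, the matrix $g$ has corank at most one outside a set of codimension two.

Put $\xi=2\pi ix+t^n\omega_k$ and $z_j=e^{(\omega_j,\xi)}$. In the coordinates $(\xi,t^n)$ the constant metric is $g_0=-(d\xi,d\xi)+2(\omega_k,d\xi)\,dt^n$, and
\[
y_j=\sum_{\nu\in W\omega_j}q^{(\omega_j-\nu,\,\omega_k)}e^{(\nu,\xi)}.
\]
Let $R_k$ be the root system obtained by deleting the vertex $k$, and let $W_k$ be its Weyl group. The exponents of $q$ are non-negative integers, and they vanish exactly for $\nu\in W_k\omega_j$. So at $q=0$ one has
\[
y_j=\Phi_j:=\sum_{\nu\in W_k\omega_j}e^{(\nu,\xi)}\,,\qquad g=A\,g_0^{-1}A^T,\qquad
A=\begin{pmatrix}\pal\Phi/\pal\xi&0\\0&1\end{pmatrix}.
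\]
Note that $\Phi_k=z_k$. Letting $q\to0$ in (\ref{jac}) gives
\begin{equation}\label{detA}
\det A={\rm const}\cdot z_1\cdots z_l\prod_{\al\in R_k^+}\big(1-e^{-(\al,\xi)}\big).
\end{equation}

The exponent of $z_k$ in $e^{(\nu,\xi)}$ is $(\nu,\al_k^\vee)$, and $(\al_j,\al_k^\vee)\leq0$ for $j\neq k$. Hence $\Phi$, $A$ and the factors in (\ref{detA}) are regular on $T=\{z\in\C^l\,|\,z_j\neq0\text{ for }j\neq k\}$. None of the factors $1-e^{-(\al,\xi)}$ vanishes identically on $z_k=0$.

The functions $\Phi_j$ and $\Phi_k^{-1}$ generate the $W_k$-invariant Laurent polynomials, so $\Phi(T)$ contains $\{y_k\neq0\}$. By (\ref{detA}), the Jacobian $\det(\pal\Phi/\pal z)$ is non-zero at a generic point of $z_k=0$, so $\Phi(T)$ also contains a Zariski open dense part of $\{y_k=0\}$. The complement of $\Phi(T)$ therefore has codimension at least two, and it suffices to argue on $T$.

The zeros of $\det A$ in $T$ are simple. At a generic point of any component of the zero set, the kernel of $A$ is thus a line. This line is spanned by a coroot. On $z_k=0$ it is $\al_k^\vee$, the derivative along which is $z_k\pal/\pal z_k$. On $e^{(\al,\xi)}=1$ it is $\al^\vee$, by the $W_k$-invariance of $\Phi$. A coroot is not isotropic for $g_0$. So $g_0^{-1}$ is non-degenerate on the image of $A^T$, and $g$ has corank exactly one. This proves the claim.

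The $u$-eigenspace of $\U(y)$ has dimension equal to the corank of $g$ at $y-ue$. A generic $e$-orbit in $\{q=0\}$ misses any set of codimension two. So at a generic point with $q=0$ all eigenspaces of $\U$ are lines, and the minimal polynomial of $\U$ has degree $n$. Hence $e,E,\dots,E^{n-1}$ are linearly independent there.\qed

\begin{theorem}\label{Gaffine}
For every irreducible reduced root system the $G$-function of $\M$ is given by (\ref{main}). Its explicit form is shown in Table 2, where, with $y_0=1$,
\begin{align*}
\kappa^B&=y_l^2-\sum_{m=2}^l2^m\big[1+(-1)^m(2m-1)\big]\,q^{m-1}y_{l-m}\,,\\
\kappa^C_\pm&=\sum_{j=0}^{l-1}(l-j)(\pm2q)^{l-1-j}y_j\,,\\
\kappa^F&=\big(y_3+12qy_1-36q^2y_4+480q^4\big)^2-16q\,\big(y_4-24q^2\big)^2\big(y_1-2qy_4+24q^3\big)\,,\\
\kappa^G&=y_1-6q^3.
\end{align*}
In particular, $G=-t^n/24$ if and only if $R$ is simply laced.
\end{theorem}

\begin{table}[ht]
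\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
$R$ & $(\al_k,\al_k)$ & $d_k\gamma$ & $\deg\kappa$ & $G$\\ \hline
$A_l,\ D_l,\ E_{6,7,8}$ & $2$ & $-\frac1{24}$ & & $-\frac1{24}t^n$\\
$B_l$ & $2$ & $-\frac{l+1}{48}$ & $l-1$ & $-\frac1{24}t^n-\frac1{48}\log\kappa^B$\\
$C_l$ & $4$ & $-\frac{l+1}{24}$ & $l-1$ & $-\frac1{12}t^n-\frac1{48}\log\big(\kappa^C_+\kappa^C_-\big)$\\
$F_4$ & $2$ & $-\frac5{24}$ & $8$ & $-\frac1{24}t^n-\frac1{48}\log\kappa^F$\\
$G_2$ & $6$ & $-\frac38$ & $3$ & $-\frac18t^n-\frac1{12}\log\kappa^G$
\end{tabular}
\end{center}
\vskip 3mm
\caption{The $G$-function of $\C^n/\widetilde W$}
\end{table}

\noindent{\bf Proof~} The caustic is algebraic and invariant under $E$. So each component has an irreducible homogeneous equation $\kappa_i$, which is not divisible by $q$. Put
\[
c_i=\frac{(N_i-2)(N_i-3)}{24N_i}\,,\qquad\Theta=dG+\sum_ic_i\frac{d\kappa_i}{\kappa_i}\,.
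\]
By Theorem \ref{DZ} the derivatives of $G$ along $e,E,\dots,E^{n-1}$ are polynomials. By Cramer's rule and Lemma \ref{boundary}, the coefficients of $\Theta$ in the frame $dy_j,dt^n$ are rational functions with no pole along $q=0$. They have no pole off the caustic, by (\ref{tau}). They have no pole along the caustic, by Theorems \ref{He} and \ref{caustics}. Hence they are polynomials.

Since $\mathcal L_E\Theta=0$, the coefficient of $dy_j$ has degree $-d_j<0$ and so vanishes. The coefficient of $dt^n$ has degree zero and is a constant $c$. Contracting with $E$ gives
\begin{equation}\label{const}
G=c\,t^n-\sum_ic_i\log\kappa_i\,,\qquad c=d_k\gamma+\sum_ic_i\deg\kappa_i\,.
\end{equation}
Here $c_i=0,\frac1{48},\frac1{12}$ for $N_i=3,4,6$.

It remains to find the $\kappa_i$ with $N_i>3$. By Proposition \ref{sweep} it is enough to exhibit an irreducible polynomial which is independent of $y_k$ and vanishes on the stratum. Use the orthonormal coordinates $x_a$ of \cite{Bo}, and put
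\begin{equation}\label{P}
X_a=2\cos2\pi x_a\,,\qquad P(w)=\prod_{a=1}^l(w+X_a)=\sum_{j=0}^l\sigma_jw^{l-j}.
\end{equation}

For $C_l$ one has $y_j=q^j\sigma_j$. On the two strata $P$ has a double root at $w=-2$ or at $w=2$. The polynomials $\kappa^C_\pm=q^{l-1}P'(\pm2)$ do not involve $y_l$, and they are irreducible because they are monic and linear in $y_{l-1}$.

For $B_l$ one has $y_j=q^j\sigma_j$ for $j<l$, and $y_l^2=q^{l-1}P(2)$. The stratum is $x_{l-1}=x_l=0$, where $P(-2)=P'(-2)=0$. The identity
\[
P(2)-P(-2)-4P'(-2)=\sum_{m=2}^l2^m\big[1+(-1)^m(2m-1)\big]\sigma_{l-m}
\]
shows that $\kappa^B=q^{l-1}\big(P(-2)+4P'(-2)\big)$, so $\kappa^B$ vanishes on the stratum. It does not involve $y_{l-1}$. It is irreducible since $y_l^2-\kappa^B$ is not a square.

For $F_4$ one has $(d_1,d_2,d_3,d_4)=(3,6,4,2)$. Put $\Pi=\prod_a2\cos\pi x_a$. The orbits of $\omega_1$ and $\omega_4$ are the long and the short roots. The orbit of $\omega_3$ consists of the signed permutations of $(1,1,1,0)$ and of $(\frac32,\frac12,\frac12,\frac12)$. Hence
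\[
Y_1=\sigma_2\,,\qquad Y_3=\sigma_3+\Pi\,(\sigma_1-4)\,,\qquad Y_4=\sigma_1+\Pi\,.
\]
On the stratum $x_3=x_4=0$ put $a=X_1+X_2$ and $b=4\cos\pi x_1\cos\pi x_2$, so that $X_1X_2=b^2-2a-4$. Then
\[
Y_1=b^2+2a\,,\qquad Y_3=4(b^2+ab-a-4)\,,\qquad Y_4=a+4b+4\,,
\]
and therefore
\[
Y_1-2Y_4+24=(b-4)^2,\qquad Y_3+12Y_1-36Y_4+480=4(Y_4-24)(b-4)\,.
\]
Eliminating $b$ gives $\kappa^F=0$. This polynomial does not involve $y_2$. It is irreducible, being a monic quadratic in $y_3$ whose discriminant is not a square.

For $G_2$ one has $(d_1,d_2)=(3,6)$. The stratum is $x=0$, where $Y_1=6$, and this gives $\kappa^G$.

Finally, with $d_n=0$, the scaling anomaly is $\gamma=\frac n{48}-\frac14\sum_{j=1}^n(\frac12-d_j/d_k)^2$. Inserting the numbers $d_j$ of \cite[Table 2]{DZ1} gives the values of $d_k\gamma$ in Table 2, which agree with \cite[Table 3]{S1}. In each row (\ref{const}) now yields $c=-(\al_k,\al_k)/48$.\qed

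\section{The $G$-function for an arbitrary marked vertex}

For the classical root systems, Frobenius structures at every vertex were constructed by Dubrovin, Strachan, Zhang and Zuo \cite{DSZZ}. Their prepotentials are in general not polynomial, so the argument of Section 3 does not apply directly. They do, however, have even trigonometric superpotentials, and $G$ can be found by residues. The method is that used for full Hurwitz spaces in \cite{KK,KS}. It treats even elliptic superpotentials at the same time.

Let $\Sigma$ be $\C/\Z$ (the trigonometric case) or $\C/(\Z+\tau\Z)$ with $\tau$ variable (the elliptic case). Let $\Omega\subset\Sigma$ be the set of the two or four fixed points of $\vp\mapsto-\vp$. Denote by $\H$ the space of non-constant even meromorphic functions $\lambda(\vp)$ on $\Sigma$, with simple critical points, whose poles are as follows:
\begin{itemize}
\item a pole of order $2a_\omega\geq0$ at each $\omega\in\Omega$;
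\item poles of order $m_s\geq1$ at finitely many further, variable, pairs of points $\pm p_s$;
\item in the trigonometric case, $\lambda\sim b_\infty e^{2\pi ik\vp}$ as $\vp\to-i\infty$, where $k\geq1$.
\end{itemize}
The orders are fixed. If $a_\omega=0$ then $\omega$ is a critical point. Let $b_s$ be the leading Laurent coefficient of $\lambda$ at $p_s$. Let $b_\omega$ be the leading coefficient at $\omega$ of $\lambda$ if $a_\omega>0$, and of $\lambda-\lambda(\omega)$ if $a_\omega=0$.

The space $\H$ is a fixed locus of the involution $\lambda(\vp)\mapsto\lambda(-\vp)$ in a Hurwitz Frobenius manifold with primary differential $d\vp$ \cite[Lecture 5]{D}. It is therefore a Frobenius manifold (see Section 5). Let $\vp_1,\dots,\vp_n$ represent the critical points modulo sign. Then, up to a constant factor in the metric,
\[
u_i=\lambda(\vp_i)\,,\qquad\eta_i=\frac{\ve_i}{\lambda''(\vp_i)}\,,
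\]
where $\ve_i=\frac12$ if $\vp_i\in\Omega$ and $\ve_i=1$ otherwise. The unity adds a constant to $\lambda$.

\begin{theorem}\label{even}
Put $\delta_\omega=1-1/a_\omega$ if $a_\omega>0$, and $\delta_\omega=1$ if $a_\omega=0$. The $G$-function of $\H$ is
\begin{equation}\label{Geven}
G=G_0-\frac1{48}\sum_{\omega\in\Omega}\delta_\omega\log b_\omega-\frac1{24}\sum_s\Big(1+\frac1{m_s}\Big)\log b_s\,.
\end{equation}
Here $G_0=-\frac1{24k}\log b_\infty$ in the trigonometric case, and $G_0=-\frac12\log\eta_D(\tau)$ in the elliptic case, $\eta_D$ being the Dedekind function.
\end{theorem}

\noindent{\bf Proof~} Let $\zeta(\vp)$ be $\pi\cot\pi\vp$ or $\theta_1'(\vp)/\theta_1(\vp)$, where $\theta_1$ is the odd theta function vanishing on $\Z+\tau\Z$. Write $h=-\zeta'=\vp^{-2}+h_0+O(\vp^2)$. Then $h_0=\pi^2/3$ in the trigonometric case and $h_0=-4\pi i\,\eta_D'/\eta_D$ in the elliptic case. In both cases the duplication formula and its constant term read
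\begin{equation}\label{dup}
\sum_{\omega\in\Omega}h(\vp-\omega)=4h(2\vp)\,,\qquad\sum_{\omega\neq0}h(\omega)=3h_0\,.
\end{equation}
Fix $i$, and put $c=\vp_i$, $\ve=\ve_i$, $z=\vp-c$ and
\[
v=\zeta(\vp-c)+\zeta(\vp+c)\,,\qquad K=-v'=h(\vp-c)+h(\vp+c)\,.
\]
Near $c$ there are expansions
\[
\lambda'=\frac{\ve z}{\eta_i}\big(1+Az+Bz^2+\dots\big)\,,\qquad K=\frac1\ve\big(z^{-2}+k_0+O(z)\big).
\]
If $\ve=1$ then $k_0=h_0+h(2c)$. If $\ve=\frac12$ then $k_0=h_0$ and $A=0$.

\smallskip
\emph{Variational formulae.} Since $(\pal_i\lambda)(\vp_j)=\delta_{ij}$, the function $\pal_i\lambda/\lambda'$ has poles only at $\pm c$, with the same principal parts as $\eta_iv$. Both functions are odd and $1$-periodic. Both are bounded at $\pm i\infty$ in the trigonometric case, and both change by a constant under $\vp\mapsto\vp+\tau$ in the elliptic case. Their difference is therefore zero:
\begin{equation}\label{var}
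\pal_i\lambda=\eta_i\,v\,\lambda'.
\end{equation}
Suppose that $\lambda$, less a constant, has leading term $b(\vp-p)^\nu$ at a pole or critical point $p\neq\pm c$. Comparing the first two terms of (\ref{var}) at $p$ gives $\pal_ip=-\eta_iv(p)$ and
\begin{equation}\label{varb}
\pal_i\log b=-\nu\,\eta_iK(p)\,.
\end{equation}
If $c\in\Omega$, the derivative of $\lambda(c+z)$ at fixed $z$ is even in $z$. By (\ref{var}) it equals $2\eta_i\zeta(z)\lambda'=1+(B-h_0)z^2+\dots$. Since $b_c=1/(4\eta_i)$,
\begin{equation}\label{varc}
\pal_i\log b_c=4\eta_i(B-h_0)\,.
\end{equation}
In the trigonometric case $v\to2\pi i$ as $\vp\to-i\infty$, so $\pal_i\log b_\infty=-4\pi^2k\eta_i$. In the elliptic case $v(\vp+\tau)=v(\vp)-4\pi i$, so $\pal_i\tau=4\pi i\eta_i$. In both cases
\begin{equation}\label{varG}
\pal_iG_0=\tfrac12h_0\eta_i\,.
\end{equation}

\smallskip
\emph{Residues.} Formula (\ref{varb}) with $\nu=2$ gives $\pal_i\eta_j=2\eta_i\eta_jK(\vp_j)$ for $j\neq i$, which is symmetric in $i$ and $j$. Also $\sum_j\pal_j\eta_i=0$. So (\ref{tau}) becomes
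\[
\pal_i\log\tau_I=\frac{\eta_i}2\sum_{j\neq i}\eta_j(u_i-u_j)K(\vp_j)^2,\qquad
\pal_i\log J=\sum_{j\neq i}(\eta_i-\eta_j)K(\vp_j)\,.
\]
Apply the residue theorem to the three differentials
\[
\frac{(\lambda-u_i)K^2}{\lambda'}\,d\vp\,,\qquad\frac K{\lambda'}\,d\vp\,,\qquad\frac{K\lambda''}{\lambda'}\,d\vp\,.
\]
They are invariant under $\vp\mapsto-\vp$. There is no contribution from $\pm i\infty$, where $K$ decays exponentially. The first two are regular at the poles of $\lambda$. At $c$ one has
\[
\frac{\lambda-u_i}{\lambda'}=\frac z2-\frac A6z^2+\Big(\frac{A^2}6-\frac B4\Big)z^3+\dots,\qquad
\frac{\lambda''}{\lambda'}=\frac1z+A+(2B-A^2)z+\dots.
\]
Halving the sum of all the residues gives
\begin{align*}
\sum_{j\neq i}\eta_j(u_i-u_j)K(\vp_j)^2&=\frac1\ve\Big(\frac{A^2}6-\frac B4+k_0\Big),\\
\sum_{j\neq i}\eta_jK(\vp_j)&=-\frac{\eta_i}\ve\big(A^2-B+k_0\big),\\
\sum_{j\neq i}K(\vp_j)&=A^2-2B-k_0+\sum_s(m_s+1)K(p_s)+\sum_{\omega\neq c}\big(a_\omega+\tfrac12\big)K(\omega)\,.
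\end{align*}
In the last line the terms with $a_\omega=0$ appear because a critical point in $\Omega$ is counted only once on $\Sigma$.

By (\ref{dup}), the sum $\sum_{\omega\neq c}K(\omega)$ equals $8h(2c)$ if $\ve=1$, and $6h_0$ if $\ve=\frac12$. Put
\[
L=\sum_s(m_s+1)K(p_s)+\sum_{\omega\neq c}(a_\omega-1)K(\omega)\,.
\]
Substituting into $G=\log\tau_I-\frac1{24}\log J$ one finds
\[
\frac{\pal_iG}{\eta_i}=\begin{cases}\frac12h_0-\frac1{24}L&\text{if }\ve=1,\\[1mm]
\frac12h_0-\frac1{24}L-\frac1{12}(B-h_0)&\text{if }\ve=\frac12.\end{cases}
\]
On the other hand, (\ref{varb}) shows that
\[
\eta_iL=\sum_s\Big(1+\frac1{m_s}\Big)\pal_i\log b_s+\frac12\sum_{\omega\neq c}\delta_\omega\,\pal_i\log b_\omega\,.
\]
Together with (\ref{varc}) and (\ref{varG}), this proves (\ref{Geven}).\qed

\medskip

The manifolds $\M_{k,m}(C_l)$ of \cite{DSZZ} are labelled by a vertex $1\leq k\leq l$ and an integer $0\leq m\leq l-k$. The manifolds obtained there from $B_l$ and $D_l$ are isomorphic to members of this family. The basic invariants are $y_j=q^{\min(j,k)}\sigma_j$ and $q=e^{t^n}$, with $\sigma_j$ and $P$ as in (\ref{P}). Put $a_-=m$ and $a_+=l-k-m$. By \cite[Main Theorem 2]{DSZZ}, the manifold is locally isomorphic to a trigonometric space $\H$ with no poles $p_s$. Up to constant rescalings, which do not affect $G$, the superpotential is
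\[
\lambda=\frac{q^kP(w)}{(w+2)^{a_-}(w-2)^{a_+}}\,,\qquad w=-2\cos2\pi\vp\,.
\]

\begin{corollary}\label{vertex}
For all $k$ and $m$, the $G$-function of $\M_{k,m}(C_l)$ is
\[
G=-\frac1{24}t^n-\frac1{48}\log\big(\beta_+\beta_-\big)\,,\qquad
\beta_\pm=\begin{cases}\big(q^kP(\pm2)\big)^{1-1/a_\pm}&\text{if }a_\pm>0,\\[1mm]
\dfrac{d\lambda}{dw}(\pm2)&\text{if }a_\pm=0.\end{cases}
\]
\end{corollary}

\noindent{\bf Proof~} Here $b_\infty=\pm q^k$. Near a fixed point, $w\mp2$ is a constant times $(\vp-\omega)^2$ to leading order. So $b_\omega$ is a constant multiple of $q^kP(\pm2)$ if $a_\pm>0$, and of $\frac{d\lambda}{dw}(\pm2)$ if $a_\pm=0$. Now apply Theorem \ref{even}.\qed

\medskip

\noindent{\bf Example~} The choices $(a_+,a_-)=(1,1),\,(1,0),\,(0,0)$ correspond to the manifolds $D_l$, $B_l$, $C_l$ of Section 3. They give respectively
\[
\beta_+\beta_-=1\,,\qquad\beta_+\beta_-=-\tfrac1{16}\kappa^B,\qquad\beta_+\beta_-=q^2\kappa^C_+\kappa^C_-\,.
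\]
This confirms the corresponding entries of Table 2 without the use of caustics.

\section{Symmetries and the $G$-function}

Let $\sigma$ be an automorphism of finite order of a massive Frobenius manifold $\hat\M$. Let $\M$ be a component of its fixed locus which is not contained in the caustic. Then $\M$ is totally geodesic, the induced metric is non-degenerate, and $T\M$ is a subalgebra containing $e$ and $E$. So $\M$ is a Frobenius manifold, usually called a folding of $\hat\M$.

At a semisimple point of $\M$ the automorphism permutes the idempotents of $\hat\M$, in orbits of lengths $r_1,\dots,r_n$. The sums over the orbits are the idempotents of $\M$. Let $\pi_i$ denote multiplication by the $i$-th sum. Both $\pi_i$ and $\mu$ commute with $\sigma$, and so preserve the normal bundle $\mathcal N$.

\begin{lemma}\label{fold}
The $G$-functions of $\M$ and $\hat\M$ are related by
\[
dG=d\hat G|_\M+\frac12\sum_{i<j}\tr_{\mathcal N}(\pi_i\mu\,\pi_j\mu)\,d\log(u_i-u_j)+\frac1{48}\sum_i(r_i-1)\,d\log\eta_i\,.
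\]
\end{lemma}

\noindent{\bf Proof~} In the frame of normalized idempotents of $\hat\M$ the matrix $\mu$ is skew, and (\ref{tau}) can be written as
\[
d\log\hat\tau_I=\frac12\sum_{a<b}\mu_{ab}^2\,d\log(\hat u_a-\hat u_b)
\]
(see \cite[Section 6]{He}). In the form (\ref{tau}) it is clear that a term with $a$ and $b$ in the same orbit vanishes on $\M$. The other terms add up to
\[
-\frac12\sum_{i<j}\tr(\pi_i\mu\,\pi_j\mu)\,d\log(u_i-u_j)\,.
\]
The trace splits into parts over $T\M$ and over $\mathcal N$, and the first part gives $d\log\tau_I$. Finally $\hat\eta_a=\eta_i/r_i$ for $a$ in the $i$-th orbit, so $\hat J^2$ is a constant times $\prod\eta_i^{r_i}$.\qed

\medskip

\noindent{\bf Example~} Let $\hat\M$ be the Frobenius manifold of the simple elliptic singularity $z_1^3+z_2^3+z_3^3$, whose $G$-function was found in \cite{S2}. Let $\sigma$ interchange $z_2$ and $z_3$. The symmetric deformation $\sum_a(z_a^3-3\epsilon z_a)$ is a Morse function for $\epsilon\neq0$. Four of its critical points are fixed, and the others form two pairs. Label the pairs $1$ and $2$. The normal bundle has rank two, and $\mu$ has eigenvalues $\pm\frac16$ on it. So $\tr_{\mathcal N}(\pi_1\mu\,\pi_2\mu)=\frac1{36}$, and the six-dimensional folding has
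\[
G=\hat G|_\M+\frac1{72}\log(u_1-u_2)+\frac1{48}\log(\eta_1\eta_2)\,.
\]

\section*{Appendix}

The formula conjectured in \cite{S1} for the Jacobi groups of type $A$ was proved, with a corrected normalization, in \cite{KK}. Theorem \ref{even} gives its counterpart in type $B$. In Bertola's construction \cite{B} the orbit space of $J(B_l)$ is the space of superpotentials $\lambda=Q(\wp(\vp))$, where $Q$ is a polynomial of degree $l$. Let $Q_l$ be its leading coefficient.

Here $a_0=l$ and $b_0=Q_l$. At the three non-zero half-periods $\omega$ one has $a_\omega=0$ and $b_\omega=\frac12Q'(\wp(\omega))\wp''(\omega)$. The product of the three values $\wp''(\omega)$ is a constant times $\eta_D^{24}$. Hence
\[
G_{J(B_l)}=-\log\eta_D(\tau)-\frac{l-1}{48\,l}\log Q_l-\frac1{48}\sum_{\omega\neq0}\log Q'\big(\wp(\omega)\big).
\]
If instead $\lambda$ has a double pole at each of the four half-periods, then every $\delta_\omega$ vanishes and $G=-\frac12\log\eta_D(\tau)$. This agrees with the value found in \cite{S2} for the elliptic root system $D_4^{(1,1)}$.

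\end{document}
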